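# Coherence for Weak Complicial Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Verity attached a homotopy coherent nerve to every category enriched in weak complicial sets, and proposed a coherence theorem representing weak complicial sets as such nerves. We prove this theorem. A weak complicial set is equivalent to a nerve if and only if its invertible edges are thin, and the nerve induces an equivalence of homotopy theories. No saturation is assumed in higher dimensions. We also determine the homotopy theory of Verity's original, unsaturated model structure: it is the theory of non-univalent $(\infty,\infty)$-categories in which being an identity is a property of a cell.

**Contents.** 1. Introduction. 2. Higher categories and stratified sets. 3. Weights. 4. The homotopy coherent nerve.

## 1. Introduction

### 1.1. Simplicial models of higher categories

A higher category can be described by its morphism objects and their composition, or by the simplices that map into it. In dimension one, the homotopy coherent nerve passes from simplicial categories to quasicategories, and is an equivalence of homotopy theories by work of Joyal and Lurie.

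In higher dimensions the simplicial side consists of Verity's weak complicial sets [V2], which we call *complicial sets*. Categories enriched in complicial sets under the cartesian product are called *complicial Gray-categories*. Verity constructed their nerve $\mathfrak N$ and proved that it takes values in complicial sets [V3]. He proposed a converse, analogous to the coherence theorem for tricategories, and deferred it to a sequel. We know of no proof in the literature.

The problem has two parts. One must identify the simplices that corepresent $\mathfrak N$. One must also understand complicial sets that are not *saturated*, meaning that some invertible simplices are not thin. Verity's model structure allows these, and nerves of strict $\infty$-categories provide many examples. We obtain the following dictionary, whose last row, for the first two columns, is Loubaton's theorem [Lo].

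| Complicial sets | $\infty$-Categories | Nerves of |
|---|---|---|
| all | separated | |
| edge-saturated | separated and 1-univalent | complicial Gray-categories |
| saturated | univalent | those with saturated morphism objects |

### 1.2. The coherent nerve and the interchange law

Our starting point is an idea of Gepner and Heine [GH]. They enrich in the Gray tensor product first, and recover cartesian enrichment through the epimorphism $X\boxtimes Y\to X\times Y$. The interchange law thereby becomes a property of a more flexible structure.

Verity's coherent simplex $\mathbb S_m$ can be read in this way. The paths from $0$ to $m$ form a Gray cube of dimension $m-1$. Its faces are Gray products of smaller cubes, and one passes to cartesian products by declaring the interchangers thin. All these new thin simplices lie in the boundary. The interior of the cube therefore contributes a single cell, as does the interior of Street's oriental $\mathcal O_m$. Comparing these two cells identifies $\mathbb S_m$ with $\mathcal O_m$.

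Epimorphisms also control thin simplices. Making a simplex thin is an epimorphism, which we identify with a cobase change of $\mathbb D^m\to\mathbb D^{m-1}$. This suggests which $\infty$-categories correspond to unsaturated complicial sets.

### 1.3. Main results

Call a complicial set *edge-saturated* if its invertible edges are thin (Definition 2.2.1).

**Theorem 1.3.1** (Theorem 4.4.2). *The nerve $\mathfrak N$ induces an equivalence between the homotopy theories of complicial Gray-categories and of edge-saturated complicial sets. In particular, a complicial set is equivalent to a nerve if and only if it is edge-saturated. The equivalence restricts to the saturated theories and to every finite categorical dimension.*

Call an $\infty$-category *separated* if, in every dimension, the map sending a cell to its identity is a monomorphism of spaces.

**Theorem 1.3.2** (Theorem 3.4.1). *Verity's model structure for weak complicial sets presents the category of separated $\infty$-categories.*

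We deduce Theorem 1.3.2 from the saturated case by assigning natural numbers to cells. If these *weights* add under composition and vanish only on identities, then every invertible cell is an identity. On such objects saturation has no effect, and both theories have generators and relations of this kind.

**Theorem 1.3.3** (Theorem 4.3.2). *The coherent simplex $\mathbb S_m$ presents the oriental $\mathcal O_m$, naturally in $[m]$.*

As a consequence we obtain an explicit model for the morphism $\infty$-categories of any stratified set (Corollary 4.4.3).

### 1.4. Relation to other work

The closest result is Loubaton's theorem that saturated complicial sets model univalent $\infty$-categories [Lo], which uses an adjunction of Ozornova–Rovelli [OR2]. We rely on it and do not reprove it. It concerns neither unsaturated complicial sets nor Verity's nerve. We also rely on theorems of Maehara [Ma] and Campion [Ca] about orientals. Henry and Loubaton [HL] raise the question of what the unsaturated theory models in the parallel setting of marked strict $\infty$-categories. Non-univalent higher categories are the flagged ones of Ayala–Francis [AF].

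Coherent nerves are known to be equivalences for quasicategories [Lu1], scaled simplicial sets [Lu2], and models based on $\Theta$ [Gi], [MRR]. Our map from cubes to simplices comes from Adams's cobar construction [Ad], and appears for orientals in [KV]. Anodyne filtrations of stratified cubes were used in [V3] and [CKM].

### 1.5. Notation and terminology

We follow [GH] in writing "category" for $(\infty,1)$-category and "$\infty$-category" for a not necessarily univalent $(\infty,\infty)$-category.

1. $\mathbb D^k$ is the $k$-disk, $\partial\mathbb D^k$ its boundary, and $\Theta$ is Joyal's category.
2. $S(A)$ is the enriched category with objects $0,1$ whose only nontrivial morphism object, from $0$ to $1$, is $A$.
3. A map is an *epimorphism* if its codiagonal is an equivalence.
4. $C(K)$ is the normalized chain complex of a simplicial set $K$, with $\partial=\sum(-1)^id_i$.
5. The *homotopy theory* of a model category is its localization at the weak equivalences.

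## 2. Higher categories and stratified sets

### 2.1. Separated $\infty$-categories

Let $\infty\mathrm{Cat}$ be the category of presheaves of spaces on $\Theta$ satisfying the Segal conditions. It is equivalent to the category of non-univalent $\infty\mathrm{Cat}$-enriched categories [GH]. The strict $\infty$-categories are its set-valued objects. Write $X_k=\mathrm{Map}(\mathbb D^k,X)$.

A $k$-cell is *invertible* if it has a left and a right inverse, up to paths in $X_k$. We call $X$ *univalent* if $X_{k-1}\to X_k$ is an equivalence onto the invertible cells for every $k\ge1$, and *1-univalent* if this holds for $k=1$. A *gaunt* $\infty$-category is one that is strict and univalent.

**Definition 2.1.1.** An $\infty$-category $X$ is *separated* if $X_{k-1}\to X_k$ is a monomorphism for every $k\geq1$. Write $\mathcal U\subset\mathcal A_1\subset\mathcal A$ for the categories of univalent, of separated 1-univalent, and of separated $\infty$-categories. Write $L:\mathcal A\to\mathcal U$ and $L_1:\mathcal A\to\mathcal A_1$ for the left adjoints.

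Thus $\mathcal A$ is the localization of $\infty\mathrm{Cat}$ at the codiagonals of the maps $\mathbb D^k\to\mathbb D^{k-1}$, and these maps are epimorphisms in $\mathcal A$. Strict $\infty$-categories are separated. A separated $\infty$-category is univalent exactly when its invertible cells are identities. Separatedness for $k\geq2$ is a condition on morphism objects, so $\mathcal A_1$ is the category of univalent $\mathcal A$-enriched categories. The completion $L_1$ does not change morphism objects [GHa].

**Lemma 2.1.2.** *Let $F\to F_1$ and $F\to F_2$ be natural transformations that are objectwise epimorphisms. If $F_1(a)\simeq F_2(a)$ under $F(a)$ for every $a$, then $F_1\simeq F_2$ under $F$.*

*Proof.* For any functor $H$, the map $\mathrm{Map}(F_i,H)\to\mathrm{Map}(F,H)$ is a limit of the monomorphisms $\mathrm{Map}(F_ia,Hb)\to\mathrm{Map}(Fa,Hb)$, indexed by the arrows $a\to b$. So it is a monomorphism onto the transformations whose components factor through $F_i$. Taking $H=F_1,F_2$ gives mutually inverse maps. ∎

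### 2.2. Stratified sets

A *stratified set* is a simplicial set with a set of *thin* simplices of positive dimension, containing the degenerate ones. These form a category $\mathrm{Strat}$. A simplicial set is regarded as stratified by its degenerate simplices. Making the top simplex of $\Delta[m]$ thin gives $\Delta[m]_t$.

In $\Delta^k[m]$ the thin nondegenerate faces are those containing $\{k-1,k,k+1\}\cap[m]$. The horn $\Lambda^k[m]$ inherits its thin simplices. In $\Delta^k[m]'$ the facets $d_{k\pm1}$ that exist are also thin, and in $\Delta^k[m]''$ so is $d_k$. The *elementary anodyne maps* are
$$\Lambda^k[m]\to\Delta^k[m]\quad(m\ge1),\qquad \Delta^k[m]'\to\Delta^k[m]''\quad(m\geq2).$$
Retracts of their relative cell complexes are called *anodyne*.

Let $\Delta[3]^{\rm eq}$ have $02$, $13$ and all simplices of dimension at least two thin. Let $\Delta[3]^\sharp$ have all simplices of positive dimension thin. A join of simplices is thin if one of its factors is thin.

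**Definition 2.2.1.** A *complicial set* is a stratified set with the extension property for the elementary anodyne maps. It is *saturated* if it also has the extension property for
$$\Delta[l]\star\Delta[3]^{\rm eq}\star\Delta[l']\to\Delta[l]\star\Delta[3]^\sharp\star\Delta[l'],\qquad l,l'\ge-1,$$
and *edge-saturated* if it has this property for $l=l'=-1$. It is *$n$-trivial* if all simplices of dimension greater than $n$ are thin.

The following is proved in [V2].

**Theorem 2.2.2.** *There is a combinatorial cartesian model structure on $\mathrm{Strat}$ whose cofibrations are the monomorphisms and whose fibrant objects are the complicial sets. A map of complicial sets is a fibration if and only if it lifts against the elementary anodyne maps. The object $K\times\Delta[1]_t$ is a cylinder on $K$.*

We write $\mathcal M$ for its homotopy theory. Weak equivalences refer to this model structure unless stated otherwise.

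**Notation 2.2.3.** Let $t\Delta\subset\mathrm{Strat}$ be the full subcategory on the $\Delta[m]$ and $\Delta[m]_t$, and let $\mathcal P$ be the category of presheaves of sets on it [OR1].

An object of $\mathcal P$ is a simplicial set whose simplices may be marked as thin several times. The inclusion $\mathrm{Strat}\subset\mathcal P$ has a left adjoint $R$, which identifies the markings of each simplex and preserves monomorphisms. Every monomorphism in $\mathcal P$ is a relative cell complex for the maps $\partial\Delta[m]\to\Delta[m]$ and $\Delta[m]\to\Delta[m]_t$. Hence the unit $X\to RX$ lifts against all monomorphisms, and in particular has a section.

A functor from $\mathrm{Strat}$ or $\mathcal P$ to a cocomplete category is *cellular* if it preserves coproducts, pushouts along monomorphisms, and transfinite composites of monomorphisms.

**Lemma 2.2.4.**

1. *A functor on $\mathcal P$ is cellular if and only if it is left Kan extended from $t\Delta$.*
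2. *A cellular functor on $\mathrm{Strat}$ that inverts the elementary anodyne maps induces a colimit-preserving functor on $\mathcal M$.*

*Proof.* (1) The inclusion of $\mathcal P$ into presheaves of spaces is cellular, so left Kan extensions are cellular. A transformation of cellular functors that is an equivalence on $t\Delta$ is an equivalence, by induction on dimension and on cells.

(2) The functor inverts anodyne maps. A trivial cofibration with fibrant target factors as an anodyne map followed by a fibration, and so is anodyne by the retract argument. By two-out-of-three the functor inverts all trivial cofibrations, and by Brown's lemma all weak equivalences. The induced functor preserves pushouts and coproducts. ∎

### 2.3. Orientals and the saturated theory

We use Steiner's description of orientals [Ste]. Let $K\subset\Delta[m]$ be a simplicial subset. A $k$-cell of $\mathcal O(K)$ is a table $(x_j^-,x_j^+)_{j\le k}$ of nonnegative chains in $C(K)$ such that
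$$x_k^-=x_k^+,\qquad \partial x_{j+1}^\pm=x_j^+-x_j^-,$$
and $x_0^\pm$ are vertices. Composition along $j$-cells adds the entries above degree $j$. A cell of positive dimension is an identity exactly when its top entry vanishes. In particular, $\mathcal O(K)$ is gaunt.

Each simplex of $K$ determines a cell, its *atom*, and the atoms generate $\mathcal O(K)$ under composition and identities. Objects of $\Theta$ and the $\partial\mathbb D^k$ have similar descriptions. Functors between all these correspond to augmented chain maps preserving nonnegativity.

Put $\mathcal O_m=\mathcal O(\Delta[m])$ and $\partial\mathcal O_m=\mathcal O(\partial\Delta[m])$. The oriental $\mathcal O_m$ has exactly one nonidentity $m$-cell, its *principal cell* [St]. The *Street nerve* $NG$ of a strict $\infty$-category has the functors $\mathcal O_m\to G$ as $m$-simplices. Such a simplex is thin when the principal cell goes to an identity. The functor $N$ is fully faithful [V1] and preserves products.

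A *cell square* is a strict pushout $G'=G\sqcup_{\partial\mathbb D^k}\mathbb D^k$ of one of two kinds:

- $G=\mathbb D^k$ and $G'=\partial\mathbb D^{k+1}$;
- $G=\mathcal O(K)$ and $G'=\mathcal O(K')$, where $K'$ has one more nondegenerate simplex than $K$, of dimension $k$, and $\mathbb D^k$ maps to its atom.

We use the following three results.

**Theorem 2.3.1.**

1. (Loubaton [Lo], with [OR1], [OR2], [V1].) *The saturated complicial sets are the fibrant objects of a left Bousfield localization of $\mathrm{Strat}$. Its homotopy theory is $\mathcal U$, by a functor $\Phi^{\rm sat}:\mathrm{Strat}\to\mathcal U$ given on saturated $X$ by $\theta\mapsto\mathrm{Map}(N\theta,X)$. If such an $X$ is $n$-trivial, then $\Phi^{\rm sat}X$ is an $n$-category. For gaunt $G$, the nerve $NG$ is saturated and $\Phi^{\rm sat}NG\simeq G$ naturally.*
2. (Maehara [Ma].) *The natural map $\Delta[m]\to N\mathcal O_m$ is a weak equivalence.*
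3. (Campion [Ca].) *Cell squares are pushouts in $\mathcal U$.*

A map inverted by $\Phi^{\rm sat}$ is called a *saturated equivalence*.

## 3. Weights

### 3.1. Weighted stratified sets

**Definition 3.1.1.** A *weight* on a stratified set is a function $w$ from its simplices of positive dimension to $\mathbb N$ that vanishes on thin simplices and satisfies
$$\sum_i(-1)^iw(d_ix)=0\tag{3.1}$$
for every thin $x$ of dimension at least two. It is *positive* if it vanishes only on thin simplices. A stratified set is *weighted* if it admits a positive weight.

If $X\to Y$ reflects thinness and $Y$ is weighted, then $X$ is weighted.

**Proposition 3.1.2.** *Every weighted stratified set admits an anodyne map to a saturated complicial set. Consequently, a saturated equivalence between weighted stratified sets is a weak equivalence.*

*Proof.* Let $w$ be positive on $X$, and attach a filler $x$ to a horn $\Lambda^k[m]\to X$. The new nondegenerate simplices are $x$ and $y=d_kx$. Put $w(x)=0$, and for $m\geq2$ put
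$$w(y)=w(d_{k-1}x)+w(d_{k+1}x),$$
omitting a face that does not exist. The remaining facets of $x$ are thin, so (3.1) holds for $x$. It holds automatically for degenerate simplices.

If $w(y)=0$, then the facets $d_{k\pm1}x$ are thin. We then make $y$ thin, which is a cobase change of an elementary anodyne map. Equation (3.1) for $y$ follows from $\partial\partial x=0$, because all other facets of $x$ satisfy it. Thus $w$ extends to a positive weight.

Iterating gives an anodyne map $X\to X'$, where $X'$ has a positive weight and fills all horns. The extension property for $\Delta^k[m]'\to\Delta^k[m]''$ follows from (3.1) and positivity.

For saturation, consider a map $\Delta[l]\star\Delta[3]^{\rm eq}\star\Delta[l']\to X'$. Fix possibly empty faces $\sigma,\tau$ of the outer factors, and write $w_{ij}$ for the weight of $\sigma\star ij\star\tau$. Applying (3.1) to $\sigma\star ijk\star\tau$ gives $w_{ik}=w_{ij}+w_{jk}$. Since $w_{02}=w_{13}=0$, all $w_{ij}$ vanish. So the required simplices are thin.

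The last assertion holds because weighted objects are local for the Bousfield localization. ∎

**Lemma 3.1.3.** *The following are weighted:*

1. *$\Delta[m]$, $\Delta[m]_t$, $\Delta^k[m]$ and $\Delta^k[m]''$;*
2. *$NG$, where $G$ is an object of $\Theta$, a $\partial\mathbb D^k$, or an $\mathcal O(K)$.*

*Proof.* (1) Let $y$ be a nonthin face of dimension $j\geq1$. There is a monotone surjection $\alpha:[m]\to[j]$ that is bijective on $y$ and on no thin $j$-face. In the first two cases any $\alpha$ bijective on $y$ works.

In the other cases, $y$ omits an element of $c=\{k-1,k,k+1\}\cap[m]$. Choose $\alpha$ to identify that element with an adjacent element of $c$. Every nondegenerate thin $j$-face contains $c$; for $\Delta^k[m]''$ this is because $j\le m-2$.

The indicator function of the $j$-simplices on which $\alpha$ is bijective is a cocycle. It is therefore a weight, and it is positive on $y$. Sum these weights over $y$.

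(2) Give a simplex the sum of the coefficients of the image of its top chain. That image vanishes exactly when the simplex is thin. In this case so does the image of its boundary, which gives (3.1). ∎

### 3.2. Weighted $\infty$-categories

**Notation 3.2.1.** Let $\mathcal W$ be the strict $\infty$-category with one object whose $k$-cells are arbitrary tables $(b_j^-,b_j^+)_{1\le j\le k}$ of natural numbers with $b_k^-=b_k^+$. Sources, targets, identities and composition are defined as for Steiner's tables. Given a functor $Y\to\mathcal W$, the *weight* of a cell of positive dimension is the top entry of its image.

Weights add under composition and vanish on identities. Summing coefficients defines a functor $G\to\mathcal W$ for each $G$ in Lemma 3.1.3(2), under which only identities have weight zero.

Let $w$ be a weight on a stratified set $K$. For each $m$-simplex $x$, applying $w$ linearly to tables gives a functor $w_x:\mathcal O_m\to\mathcal W$, naturally in $x$. If $x$ is thin, then $w_x$ sends the principal cell to an identity, by (3.1).

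Fix $Y\in\mathcal A$ and a functor $Y\to\mathcal W$. A cell of $Y$ is *good* if it is an object, is an identity, or has positive weight. A functor to $Y$ is *good* if it sends all cells to good cells.

**Lemma 3.2.2.**

1. *A functor $\mathcal O_m\to Y$ is good if it sends atoms to good cells.*
2. *A functor from a colimit in $\mathcal A$ to $Y$ is good if all its components are good.*
3. *If the identity of $Y$ is good, then $Y$ is univalent.*

*Proof.* A composite of two good cells is good: either both are identities, or the composite has positive weight. This proves (1).

It also shows that the good functors $\theta\to Y$, for $\theta\in\Theta$, form a subpresheaf $Y'\subset Y$ satisfying the Segal conditions. It is separated, being a subobject of $Y$. A functor is good exactly when it factors through $Y'$, which proves (2).

If a cell has an inverse, the two weights sum to zero. So a good invertible cell is an identity, which proves (3). ∎

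### 3.3. Cells and thin simplices

**Lemma 3.3.1.** *Cell squares are pushouts in $\mathcal A$, and $N$ sends them to homotopy pushouts. For $K\subset\Delta[m]$, the map $K\to N\mathcal O(K)$ is a weak equivalence.*

*Proof.* In a cell square, both $G\to G'$ and $\mathbb D^k\to G'$ reflect identities. Let $Y$ be the pushout in $\mathcal A$, equipped with $Y\to G'\to\mathcal W$. The functors from $G$ and $\mathbb D^k$ to $Y$ are good. Hence $Y$ is univalent by Lemma 3.2.2, and $Y\simeq G'$ by Theorem 2.3.1(3).

Similarly, the map
$$NG\sqcup_{N\partial\mathbb D^k}N\mathbb D^k\to NG'$$
reflects thinness, so both sides are weighted. Its source is a homotopy pushout. The map is a saturated equivalence by Theorem 2.3.1, and hence a weak equivalence by Proposition 3.1.2.

By the pasting law for pushouts, $N\mathcal O(K')$ is the homotopy pushout of $N\mathcal O(K)\leftarrow N\partial\mathcal O_k\to N\mathcal O_k$. The last assertion now follows from Theorem 2.3.1(2) by induction. ∎

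**Lemma 3.3.2.** *Let $m\ge1$.*

1. *The map $N\mathbb D^m\to N\mathbb D^{m-1}$ is an epimorphism in $\mathcal M$.*
2. *In $\mathcal M$, its cobase change along the principal cell $N\mathbb D^m\to N\mathcal O_m\simeq\Delta[m]$ is $\Delta[m]\to\Delta[m]_t$.*
3. *In $\mathcal A$ we have $\Phi^{\rm sat}\Delta[m]_t\simeq\mathcal O_m\sqcup_{\mathbb D^m}\mathbb D^{m-1}$.*

*Proof.* Let $\mathrm{th}$ make all simplices of dimension at least $m$ thin. Its right adjoint $\mathrm{sp}$ retains the simplices all of whose faces of dimension at least $m$ are thin.

If a map is bijective on simplices, its image under $\mathrm{th}$ is a cobase change of it. A horn inclusion of dimension at most $m$ is unchanged by $\mathrm{th}$. One of larger dimension becomes a cobase change of itself, followed by a cobase change of $\Delta^k[l]'\to\Delta^k[l]''$. So $\mathrm{th}$ is left Quillen by Lemma 2.2.4, and $\mathrm{sp}$ preserves saturated complicial sets.

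(1) If $X$ is saturated, then $\Phi^{\rm sat}(\mathrm{sp}X)$ is an $(m-1)$-category. By adjunction,
$$\mathrm{th}\,N\mathbb D^m\to N\mathbb D^{m-1}$$
is a saturated equivalence. It reflects thinness and has weighted target, so it is a weak equivalence. The cofibration $N\mathbb D^m\to\mathrm{th}\,N\mathbb D^m$ has invertible codiagonal, which proves (1).

(2) Put $P=N\partial\mathcal O_m\sqcup_{N\partial\mathbb D^m}N\mathbb D^m$. The maps $P\to N\mathcal O_m\leftarrow\Delta[m]$ are weak equivalences, and remain so after applying $\mathrm{th}$. We have $\mathrm{th}\,\Delta[m]=\Delta[m]_t$. Since $\partial\mathcal O_m$ is an $(m-1)$-category, we also have
$$\mathrm{th}\,P=P\sqcup_{N\mathbb D^m}\mathrm{th}\,N\mathbb D^m.$$
This proves (2).

(3) By (2), the formula holds in $\mathcal U$. Let $Y$ be the pushout in $\mathcal A$. A positive weight on $\Delta[m]_t$ gives a functor $Y\to\mathcal W$. The principal atom becomes an identity in $Y$, and the other atoms of positive dimension have positive weight. So $\mathcal O_m\to Y$ is good. So is $\mathbb D^{m-1}\to Y$, which factors through it. Hence $Y$ is univalent. ∎

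### 3.4. The homotopy theory of weak complicial sets

Let $\Phi:\mathcal P\to\mathcal A$ be the left Kan extension of
$$t\Delta\xrightarrow{\ \Phi^{\rm sat}\ }\mathcal U\subset\mathcal A.$$
Its restriction to $\Delta$ is the cosimplicial object of orientals. By Lemma 2.2.4(1), we have $L\Phi\simeq\Phi^{\rm sat}R$.

**Theorem 3.4.1.** *The functor $\Phi$ induces an equivalence $\mathcal M\simeq\mathcal A$. Its inverse sends $\theta\in\Theta$ to $N\theta$.*

*Proof.* *Step 1: $\Phi$ is cellular on $\mathrm{Strat}$.* Choose a section of $X\to RX$. Then $X$ arises from $RX$ by attaching copies of $\Delta[m]\to\Delta[m]_t$ along simplices that are already thin.

By Lemma 3.3.2(3), $\Phi$ sends $\Delta[m]\to\Delta[m]_t$ to an epimorphism. The cobase change of an epimorphism along a map that factors through it is an equivalence. So $\Phi$ inverts $X\to RX$. Colimits in $\mathrm{Strat}$ are computed by applying $R$, and the claim follows.

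*Step 2: if $K$ is weighted, then $\Phi K$ is univalent.* Choose a positive weight. Since $\mathcal W$ is strict, the functors $w_x$ assemble to a functor $\Phi K\to\mathcal W$. For each simplex of $K$, the functor $\mathcal O_m\to\Phi K$ sends every atom to a good cell, because a face of positive dimension is either thin or has positive weight. If the simplex is thin, the extension to $\Phi\Delta[m]_t$ is good by Lemmas 3.3.2(3) and 3.2.2(2). As $\Phi K$ is the colimit of these objects, Lemma 3.2.2 shows that it is univalent.

*Step 3: $\Phi$ descends to $\mathcal M$.* By Step 2, $\Phi$ inverts every saturated equivalence between weighted objects. This includes the horn inclusions.

Let $\Lambda'$ be the horn with the thin simplices inherited from $\Delta^k[m]''$. The map $\Lambda'\to\Delta^k[m]'$ is a cobase change of a horn inclusion. The map $\Lambda'\to\Delta^k[m]''$ is a weak equivalence between weighted objects. So $\Phi$ inverts both, and hence inverts $\Delta^k[m]'\to\Delta^k[m]''$. By Lemma 2.2.4 we obtain a colimit-preserving functor $\Phi:\mathcal M\to\mathcal A$.

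*Step 4: the functor in the other direction.* Extend $\theta\mapsto N\theta$ by colimits to presheaves of spaces on $\Theta$. The spine of $\theta$ goes to an iterated pushout of nerves of disks along monomorphisms. Its map to $N\theta$ reflects thinness and is a saturated equivalence, so it is a weak equivalence. Together with Lemma 3.3.2(1), this gives a colimit-preserving functor $\Psi:\mathcal A\to\mathcal M$.

*Step 5: the functors are inverse.* For $\theta\in\Theta$, Step 2 gives natural equivalences
$$\Phi\Psi\theta=\Phi N\theta\simeq\Phi^{\rm sat}N\theta\simeq\theta.$$
Hence $\Phi\Psi\simeq\mathrm{id}$. It follows that $\Phi^{\rm sat}\Psi\Phi\simeq\Phi^{\rm sat}$.

For strict $G$ there is a natural map $\Psi G\to NG$, which is an equivalence on $\Theta$. By Lemma 3.3.1 and induction, it is an equivalence for $G=\partial\mathbb D^k$ and $G=\mathcal O(K)$. Thus $\Psi\Phi\Delta[m]\simeq\Delta[m]$. Parts (2) and (3) of Lemma 3.3.2 then give $\Psi\Phi\Delta[m]_t\simeq\Delta[m]_t$.

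So on $t\Delta$, both $\Psi\Phi$ and the identity take values in the local objects for saturation. On these objects $\Phi^{\rm sat}$ is fully faithful. The two functors are therefore naturally equivalent on $t\Delta$, and hence on $\mathcal M$ by Lemma 2.2.4(1). ∎

**Corollary 3.4.2.** *Let $X$ be a complicial set.*

1. *A simplex of $X$ is thin if and only if its principal cell is an identity in $\Phi X$.*
2. *$X$ is saturated if and only if $\Phi X$ is univalent. In particular, $\Phi NG\simeq G$ naturally in gaunt $G$.*
3. *$X$ is edge-saturated if and only if $\Phi X$ is 1-univalent.*
4. *$X$ is $n$-trivial if and only if all cells of $\Phi X$ above dimension $n$ are identities.*

*Proof.* (1) Since $X$ is fibrant, a map extends along the cofibration $\Delta[m]\to\Delta[m]_t$ if it does so up to homotopy. Apply Lemma 3.3.2(3).

(2) The equivalence $\Phi$ identifies the localizations $\Phi^{\rm sat}$ and $L$, and therefore their local objects.

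(3) A map $\Delta[3]^{\rm eq}\to X$ gives three composable 1-cells whose two consecutive composites are identities. These cells are invertible. If $\Phi X$ is 1-univalent, all edges are therefore thin by (1).

Conversely, let $f$ be a 1-cell with inverse $g$. The string $g,f,g$ gives a functor $\mathcal O_3\to[3]\to\Phi X$. By (1), it is represented by a map $\Delta[3]^{\rm eq}\to X$. If $X$ is edge-saturated, then $f$ is an identity.

(4) One direction is (1). For the other, let $m>n$. An $m$-cell is represented by a map $N\mathbb D^m\to X$. If $X$ is $n$-trivial, this map factors through $\mathrm{th}\,N\mathbb D^m\simeq N\mathbb D^{m-1}$. ∎

## 4. The homotopy coherent nerve

### 4.1. Coherent simplices

We first recall the homotopy theory of categories enriched in $(\mathrm{Strat},\times)$. The generating cofibrations of $\mathrm{Strat}$ are maps of finite objects, so its weak equivalences are closed under filtered colimits [RR]. The next theorem then follows from [Lu1, A.3.2.4, A.3.2.24], [La] and [Ha].

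**Theorem 4.1.1.** *Categories enriched in $\mathrm{Strat}$ form a left proper model category. Its weak equivalences are the Dwyer–Kan equivalences, and its fibrant objects are the complicial Gray-categories. Its cofibrations are generated by $\emptyset\to[0]$ and the maps $S(i)$ for monomorphisms $i$. Its homotopy theory is the category of univalent $\mathcal M$-enriched categories.*

By Theorem 3.4.1 this homotopy theory is $\mathcal A_1$. Write $\Gamma$ for the resulting functor from enriched categories to $\mathcal A_1$. Let $N_*G$ be obtained by applying $N$ to the morphism objects of $G$. Corollary 3.4.2 gives $\Gamma N_*G\simeq G$, naturally in gaunt $G$.

**Definition 4.1.2.** The *coherent simplex* $\mathbb S_m$ has objects $0,\dots,m$. For $i\leq j$, the simplicial set $\mathbb S_m(i,j)$ is the nerve of the poset of subsets of $\{i,\dots,j\}$ containing $i$ and $j$. For $i>j$ it is empty. Composition is union.

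A *transversal* of a simplex $U_0\subset\dots\subset U_r$, with $r\geq1$, is a sequence
$$v_1<\dots<v_r,\qquad v_t\in U_t\setminus U_{t-1}.$$
It is *unbroken* if no element of $U_0$ lies between $v_1$ and $v_r$. The simplex is thin if it has no unbroken transversal.

A union $x\cup y$ of composable simplices is thin exactly when $x$ and $y$ are both thin. A monotone map $\alpha$ acts by taking images. It preserves thinness, since an unbroken transversal of $\alpha x$ lifts to one of $x$. So $\mathbb S_\bullet$ is a cosimplicial enriched category.

**Remark 4.1.3.** In Verity's lax Gray power of $\Delta[1]$, a simplex is thin exactly when it has no transversal. Definition 4.1.2 is the smallest enlargement of this stratification for which composition is defined on cartesian products. This is the coherent simplex of [V3], up to the conventions for indexing the cube.

For $m\geq1$, let $\omega_m$ be the $(m-1)$-simplex of $\mathbb S_m(0,m)$ given by $U_t=\{0,\dots,t\}\cup\{m\}$.

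**Definition 4.1.4.** Factor $[1]\to[0]$ as a cofibration $[1]\to E$ followed by a weak equivalence. Define $\mathfrak c$ on $t\Delta$ as follows:

- $\mathfrak c\Delta[m]=\mathbb S_m$;
- $\mathfrak c\Delta[1]_t=E$;
- for $m\ge2$, $\mathfrak c\Delta[m]_t$ is $\mathbb S_m$ with $\omega_m$ made thin.

This is a functor, since for $m\geq2$ a noninjective operator sends $\omega_m$ to a degenerate simplex. Extend $\mathfrak c$ to $\mathcal P$ by colimits, and let $\mathfrak N'$ be its right adjoint. The *homotopy coherent nerve* is $\mathfrak N=R\,\mathfrak N'$.

Let $\mathcal C$ be a complicial Gray-category. The $m$-simplices of $\mathfrak N\mathcal C$ are the enriched functors $\mathbb S_m\to\mathcal C$. For $m\ge2$ such a simplex is thin when it sends $\omega_m$ to a thin simplex. An edge is thin when it extends to $E$, that is, when it is an equivalence in $\mathcal C$.

**Lemma 4.1.5.** *For $m\geq1$, the category $\mathfrak c\,\partial\Delta[m]$ is obtained from $\mathbb S_m$ by replacing the cube $\mathbb S_m(0,m)$ by its boundary, with the inherited thin simplices. The functor $\mathfrak c$ sends monomorphisms to cofibrations.*

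*Proof.* On underlying simplicial categories the description is standard [Lu1], [DS]. A thin simplex in the boundary either omits a vertex throughout, or has an interior vertex in $U_0$. In the first case it comes from a thin simplex of a face. In the second it is a composite of two such simplices.

Thus $\mathfrak c$ sends $\partial\Delta[m]\to\Delta[m]$ to a cobase change of $S(i)$, where $i$ is the boundary inclusion of the cube. For $m\geq2$, it sends $\Delta[m]\to\Delta[m]_t$ to a cobase change of $S\Delta[m-1]\to S\Delta[m-1]_t$. The two remaining generators go to $\emptyset\to[0]$ and $[1]\to E$. ∎

### 4.2. The cube has one cell

Let $\mathbb S_m^\circ\subset\mathbb S_m$ be obtained by deleting $\omega_m$ and its degeneracies. Then
$$\mathbb S_m=\mathbb S_m^\circ\sqcup_{S\partial\Delta[m-1]}S\Delta[m-1].\tag{4.1}$$

**Proposition 4.2.1.** *The inclusion $\mathfrak c\,\partial\Delta[m]\to\mathbb S_m^\circ$ is anodyne on morphism objects.*

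*Proof.* Only the morphism object from $0$ to $m$ changes, and we may assume $m\geq3$. The nondegenerate $r$-simplices of the cube outside its boundary are the ordered partitions $(B_1|\cdots|B_r)$ of $\{1,\dots,m-1\}$, with $B_t=U_t\setminus U_{t-1}$. An inner face merges two adjacent blocks. The outer faces lie in the boundary. A partition is thin exactly when it has no transversal. Write $B>B'$ if every element of $B$ exceeds every element of $B'$.

*A matching.* For a partition other than $\omega_m=(1|2|\cdots|m-1)$, let $k$ be the first index such that either

- $|B_k|\ge2$, or
- $|B_k|=1$ and $B_k>B_{k+1}$.

Call the partition *lower* in the first case and *upper* in the second. The assignment $\sigma\mapsto d_k\sigma$ is a bijection from upper to lower partitions. Its inverse splits off the largest element of $B_k$, which does not change $k$.

*An order.* The *word* of a partition lists its blocks in order, each written decreasingly. An upper $\sigma$ and $d_k\sigma$ have the same word. We attach the pairs $(\sigma,d_k\sigma)$ by increasing dimension, and within each dimension by lexicographically decreasing word.

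Let $\sigma$ be upper, and let $d_j\sigma$ be an inner face with $j\neq k$. If $B_j>B_{j+1}$, then $j>k$ by the choice of $k$, and $d_j\sigma$ is upper. Otherwise $d_j\sigma$ has a strictly larger word than $\sigma$. So $d_j\sigma$ is either upper of smaller dimension, or lower with a partner preceding $\sigma$. In either case it has already been attached.

*The attachment.* A face of $\sigma$ containing the vertices $k-1,k,k+1$ has $B_k>B_{k+1}$ as consecutive blocks. It has no transversal and is therefore thin. So we can attach $\sigma$ along $\Lambda^k[r]\to\Delta^k[r]$.

It remains to treat the case that $d_k\sigma$ is thin. Since $B_k>B_{k+1}$, no transversal uses elements of both blocks. Hence a transversal of $d_{k-1}\sigma$ or of $d_{k+1}\sigma$ would also be one of $d_k\sigma$. Both faces are therefore thin, and we make $d_k\sigma$ thin by a cobase change of $\Delta^k[r]'\to\Delta^k[r]''$. ∎

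### 4.3. Coherent simplices and orientals

For a simplex $x=(U_0\subset\dots\subset U_r)$ of $\mathbb S_m(i,j)$, define
$$\varphi(x)=\sum[v_0,\dots,v_{r+1}]\in C_{r+1}(\Delta[m]).$$
The sum runs over the increasing sequences such that

- $v_t\in U_t$ for $t\le r$;
- for $t<r$, the set $U_t$ has no element $u$ with $v_t<u\le v_{t+1}$;
- $v_{r+1}$ is the successor of $v_r$ in $U_r$.

We call these sequences *admissible*. For $r=0$, the chain $\varphi(x)$ is the sum of the edges of the path $U_0$.

**Lemma 4.3.1.** *The chains $\varphi(x)$ define enriched functors $q_m:\mathbb S_m\to N_*\mathcal O_m$, natural in $[m]$. The simplex $[0,\dots,m]$ occurs in $\varphi(x)$ only for $x=\omega_m$, and $\varphi(\omega_m)=[0,\dots,m]$.*

*Proof.* *Chain map.* We factor $\varphi$ through the chains of the Gray cube. The Alexander–Whitney map to $C(\Delta[1])^{\otimes(j-i-1)}$ sends $x$ to a sum of faces of the cube, one for each transversal $v_1<\dots<v_r$. That face has free coordinates $v_1,\dots,v_r$. Its other coordinates are given by $U_0$ below $v_1$, by $U_t$ between $v_t$ and $v_{t+1}$, and by $U_r$ above $v_r$.

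Define a linear map $p$ on faces, regarding $i$ and $j$ as coordinates fixed at $1$.

- A vertex goes to the sum of the edges of its path.
- A face with a coordinate fixed at $1$ between two free coordinates is an *interchanger*, and goes to zero.
- Any other face goes to $[v_0,\dots,v_{r+1}]$, where $v_0$ and $v_{r+1}$ are the nearest coordinates fixed at $1$ on either side.

Then $\varphi$ is the composite of $p$ with the Alexander–Whitney map.

The boundary of an $r$-face $F$ is $\sum_t(-1)^{t-1}(F_t^1-F_t^0)$, where $F_t^\epsilon$ fixes the $t$-th free coordinate at $\epsilon$. For $r=1$, we have
$$p\,\partial F=[v_0,v_1]+[v_1,v_2]-[v_0,v_2]=\partial\,pF.$$
Let $r\geq2$, and suppose $F$ is not an interchanger. Then $F_t^0$ gives the $t$-th facet of $pF$, while $F_1^1$ and $F_r^1$ give the two outer facets, all with the correct signs. The other $F_t^1$ are interchangers. If $F$ is an interchanger, then $pF_t^0=pF_t^1$ for every $t$, and the terms cancel.

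So $\varphi\,\partial=\partial\,\varphi$ in positive degrees, and $\partial\varphi(x)=[j]-[i]$ in degree zero. Applying $\varphi$ to tables therefore turns each $r$-simplex into a functor $\mathcal O_r\to\mathrm{Mor}_{\mathcal O_m}(i,j)$.

*Thinness and composition.* For $r\ge1$, an admissible sequence contains an unbroken transversal. So $\varphi$ vanishes on thin simplices. Every admissible sequence lies in the closed interval between two consecutive elements of $U_0$. So $\varphi(x\cup y)=\varphi(x)+\varphi(y)$, which is the formula for composition in $\mathcal O_m$.

*Naturality.* Let $\alpha$ be monotone and injective on an admissible sequence $v$. Then $\alpha v$ is admissible for $\alpha x$. Indeed, for $t<r$, any $u\in U_t$ with $u>v_t$ satisfies $u\geq v_{t+2}$, and so $\alpha u>\alpha v_{t+1}$.

Conversely, an admissible sequence for $\alpha x$ has exactly one admissible lift. For $t\le r$, its $t$-th term is the largest element of $U_t$ with the prescribed image. Hence $\alpha_*\varphi(x)=\varphi(\alpha x)$.

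Finally, if $(0,\dots,m)$ is admissible for $x$, then $t\in U_t\setminus U_{t-1}$ for $0<t<m$. This forces $x=\omega_m$, for which it is the only admissible sequence. ∎

**Theorem 4.3.2.** *The functor $q_m:\mathbb S_m\to N_*\mathcal O_m$ is a Dwyer–Kan equivalence.*

*Proof.* We use induction on $m$, the case $m=0$ being clear. By Lemma 3.3.1, the functor $N_*$ sends cell squares to homotopy pushouts. Attaching simplices one at a time, the induction hypothesis shows that $\mathfrak c\,\partial\Delta[m]\to N_*\partial\mathcal O_m$ is a weak equivalence.

By Lemma 4.3.1, $q_m$ restricts to $\mathbb S_m^\circ\to N_*\partial\mathcal O_m$. This is a weak equivalence by Proposition 4.2.1.

The simplex $q_m(\omega_m)$ is a functor $\mathcal O_{m-1}\to\mathrm{Mor}_{\mathcal O_m}(0,m)$. It gives the right square in the following diagram:
$$\begin{array}{ccccc}
SN\partial\mathbb D^{m-1}&\to&SN\partial\mathcal O_{m-1}&\to&N_*\partial\mathcal O_m\\
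\downarrow&&\downarrow&&\downarrow\\
SN\mathbb D^{m-1}&\to&SN\mathcal O_{m-1}&\to&N_*\mathcal O_m .
\end{array}$$
The left square is a homotopy pushout by Lemma 3.3.1. The lower composite selects an $m$-cell with top entry $[0,\dots,m]$. This must be the principal cell, since it is not an identity. The outer square is therefore $N_*$ of a cell square, and so a homotopy pushout. Hence the right square is a homotopy pushout.

The homotopy pushout (4.1) maps to the right square. This map is a weak equivalence at the other three corners, by Lemma 3.3.1 and the second paragraph. So $q_m$ is a weak equivalence. ∎

### 4.4. The coherence theorem

**Proposition 4.4.1.** *There is a natural equivalence $\Gamma\mathfrak c\simeq L_1\Phi$ of functors $\mathcal P\to\mathcal A_1$.*

*Proof.* Both functors are cellular, the first by Lemma 4.1.5. So it suffices to compare them on $t\Delta$. On $\Delta$ they agree naturally by Theorem 4.3.2.

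We claim that both send $\Delta[m]\to\Delta[m]_t$ to the cobase change in $\mathcal A_1$ of $\mathbb D^m\to\mathbb D^{m-1}$ along the principal cell of $\mathcal O_m$. For $L_1\Phi$ this is Lemma 3.3.2(3). For $\Gamma\mathfrak c$ and $m=1$ it follows from $\Gamma E\simeq\mathbb D^0$.

For $m\geq2$, the map $\mathfrak c\Delta[m]\to\mathfrak c\Delta[m]_t$ is the cobase change of $S\Delta[m-1]\to S\Delta[m-1]_t$ along $\omega_m$. Apply Lemma 3.3.2(2) in dimension $m-1$, and recall that $q_m(\omega_m)$ carries principal cell to principal cell. This proves the claim.

These cobase changes are epimorphisms. For $a\in t\Delta$, let $a^\flat\in\Delta$ be its underlying simplex. Lemma 2.1.2, applied to the images of the natural map $a^\flat\to a$, extends the equivalence to $t\Delta$. ∎

**Theorem 4.4.2.** *For every complicial Gray-category $\mathcal C$, the nerve $\mathfrak N\mathcal C$ is a complicial set, and there is a natural equivalence*
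$$\Phi\,\mathfrak N\mathcal C\simeq\Gamma\mathcal C.$$
*Consequently:*

1. *$\mathfrak N$ induces an equivalence from the homotopy theory of complicial Gray-categories to that of edge-saturated complicial sets.*
2. *$\mathfrak N\mathcal C$ is saturated if and only if all morphism objects of $\mathcal C$ are saturated.*
3. *$\mathfrak N\mathcal C$ is $(n+1)$-trivial if and only if all morphism objects of $\mathcal C$ are $n$-trivial.*

*Proof.* By Lemma 4.1.5 and Proposition 4.4.1, $\mathfrak c$ sends trivial cofibrations of $\mathrm{Strat}$ to trivial cofibrations. So $\mathfrak N'\mathcal C$ has the extension property for the elementary anodyne maps. So does its retract $\mathfrak N\mathcal C$.

The counit gives a natural map
$$\varepsilon:\Phi\,\mathfrak N\mathcal C\simeq\Phi\,\mathfrak N'\mathcal C\to L_1\Phi\,\mathfrak N'\mathcal C\simeq\Gamma\mathfrak c\,\mathfrak N'\mathcal C\to\Gamma\mathcal C.$$
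Let $K$ be a stratified set. The map $\mathfrak N'\mathcal C\to\mathfrak N\mathcal C$ lifts against monomorphisms. So homotopy classes of maps $K\to\mathfrak N\mathcal C$ correspond to maps $K\to\mathfrak N'\mathcal C$ modulo homotopies on $K\times\Delta[1]_t$.

Again by Lemma 4.1.5 and Proposition 4.4.1, $\mathfrak c(K\times\Delta[1]_t)$ is a cylinder on the cofibrant object $\mathfrak cK$. By adjunction,
$$\pi_0\mathrm{Map}(\Phi K,\Phi\,\mathfrak N\mathcal C)\cong[K,\mathfrak N\mathcal C]\cong[\mathfrak cK,\mathcal C]\cong\pi_0\mathrm{Map}(\Phi K,\Gamma\mathcal C).$$
By naturality, this bijection is composition with $\varepsilon$. Every object of $\mathcal A$ is equivalent to some $\Phi K$, so $\varepsilon$ is an equivalence.

The functor $\Gamma$ identifies the homotopy theory of complicial Gray-categories with $\mathcal A_1$. By Corollary 3.4.2(3), $\Phi$ identifies that of edge-saturated complicial sets with $\mathcal A_1$. This proves (1).

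The morphism objects of $\Gamma\mathcal C$ are the $\Phi(\mathcal C(x,y))$. So (2) and (3) follow from parts (2) and (4) of Corollary 3.4.2. ∎

**Corollary 4.4.3.** *For every stratified set $K$ and all vertices $x,y$ of $K$, there is a natural equivalence*
$$\mathrm{Mor}_{\Phi K}(x,y)\simeq\Phi\big((\mathfrak cK)(x,y)\big).$$

*Proof.* This follows from Proposition 4.4.1, since $L_1$ does not change morphism objects. ∎

**Remark 4.4.4.** If all thin edges of $K$ are degenerate, then the underlying simplicial category of $\mathfrak cK$ is the usual rigidification, described by necklaces in [DS]. That construction, equipped with the thin simplices above, therefore computes morphism $\infty$-categories in all dimensions.

## References

[Ad] J. F. Adams, *On the cobar construction*, Proc. Nat. Acad. Sci. USA 42 (1956).

[AF] D. Ayala and J. Francis, *Flagged higher categories*, Contemp. Math. 718 (2018).

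[Ca] T. Campion, *An $(\infty,n)$-categorical pasting theorem*, arXiv:2311.00200.

[CKM] T. Campion, K. Kapulkin and Y. Maehara, *A cubical model for $(\infty,n)$-categories*, Geom. Topol. 29 (2025).

[DS] D. Dugger and D. Spivak, *Rigidification of quasi-categories*, Algebr. Geom. Topol. 11 (2011).

[GH] D. Gepner and H. Heine, *Oriented category theory*, arXiv preprint, October 2025.

[GHa] D. Gepner and R. Haugseng, *Enriched $\infty$-categories via non-symmetric $\infty$-operads*, Adv. Math. 279 (2015).

[Gi] H. Gindi, *Coherent nerves for higher quasicategories*, Theory Appl. Categ. 37 (2021).

[Ha] R. Haugseng, *Rectification of enriched $\infty$-categories*, Algebr. Geom. Topol. 15 (2015).

[HL] S. Henry and F. Loubaton, *An inductive model structure for strict $\infty$-categories*, arXiv:2301.11424.

[KV] M. Kapranov and V. Voevodsky, *Combinatorial-geometric aspects of polycategory theory: pasting schemes and higher Bruhat orders (list of results)*, Cahiers Topologie Géom. Différentielle Catég. 32 (1991).

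[La] T. Lawson, *Localization of enriched categories and cubical sets*, Theory Appl. Categ. 32 (2017).

[Lo] F. Loubaton, *The complicial model of $(\infty,\omega)$-categories*, arXiv:2207.08504.

[Lu1] J. Lurie, *Higher Topos Theory*, Ann. of Math. Stud. 170 (2009).

[Lu2] J. Lurie, *$(\infty,2)$-Categories and the Goodwillie calculus I*, arXiv:0905.0462.

[Ma] Y. Maehara, *Orientals as free weak $\omega$-categories*, J. Pure Appl. Algebra 227 (2023).

[MRR] L. Moser, N. Rasekh and M. Rovelli, *A homotopy coherent nerve for $(\infty,n)$-categories*, J. Pure Appl. Algebra 228 (2024).

[OR1] V. Ozornova and M. Rovelli, *Model structures for $(\infty,n)$-categories on (pre)stratified simplicial sets and prestratified simplicial spaces*, Algebr. Geom. Topol. 20 (2020).

[OR2] V. Ozornova and M. Rovelli, *A Quillen adjunction between globular and complicial approaches to $(\infty,n)$-categories*, Adv. Math. 421 (2023).

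[RR] G. Raptis and J. Rosický, *The accessibility rank of weak equivalences*, Theory Appl. Categ. 30 (2015).

[St] R. Street, *The algebra of oriented simplexes*, J. Pure Appl. Algebra 49 (1987).

[Ste] R. Steiner, *Omega-categories and chain complexes*, Homology Homotopy Appl. 6 (2004).

[V1] D. Verity, *Complicial sets characterising the simplicial nerves of strict $\omega$-categories*, Mem. Amer. Math. Soc. 193 (2008).

[V2] D. Verity, *Weak complicial sets I. Basic homotopy theory*, Adv. Math. 219 (2008).

[V3] D. Verity, *Weak complicial sets II. Nerves of complicial Gray-categories*, Contemp. Math. 431 (2007).
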